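# A pigeonhole proof that Thompson's group F has exponential controlled dimension growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov and Sapir proved that Thompson's group $F$, and $\mathbb Z\wr G$ for $G$ of exponential growth, have exponential dimension growth with exponential control. We give a one-page proof, using a pigeonhole argument and a count of breakpoints. We also give a self-contained proof of their companion theorem that solvable subgroups of $F$ have polynomial dimension growth with polynomial control.

## 1. Results and previous work

Colour the points of a metric space $X$, and join two points if they have the same colour and are at distance at most $\lambda$. The components of the resulting graph are the **$\lambda$-clusters**. Let $\chi_X(\lambda,D)$ be the least number of colours in a colouring whose $\lambda$-clusters all have diameter at most $D$ in $X$. It is nondecreasing in $\lambda$ and nonincreasing in $D$.

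The $(\lambda,D)$-dimension of [DS] is $\chi_X(\lambda,D)-1$. Its growth for $D=D(\lambda)$ is the *dimension growth with control $D$*. Unless stated otherwise, a finitely generated group carries a word metric $d(g,h)=|g^{-1}h|$. Wreath products are restricted.

**Theorem A.** *Let $\Gamma$ be Thompson's group $F$, or a wreath product $H\wr G$ of finitely generated groups with $H\ne1$ and $G$ of exponential growth. There are constants $a,b>1$ such that, for all large $\lambda$,*
$$a^\lambda<\chi_\Gamma(\lambda,a^\lambda)\le b^\lambda .$$

For $F$ and $\mathbb Z\wr G$ this is the main result of Dranishnikov and Sapir [DS, Theorems 5.6 and 4.7]. It includes the solvable group $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ of derived length 3.

Their companion result [DS, Corollaries 6.13 and 6.15] is contained in the next theorem, in which we specify the metrics. Put $W_0=\mathbb Z$ and $W_r=W_{r-1}\wr\mathbb Z$.

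**Theorem B.**

1. *For each $r\ge0$ there is $C$ such that $\chi_{W_r}(\lambda,C\lambda^{(r+1)^2})\le C\lambda^r$ for all $\lambda\ge1$.*
2. *Every solvable subgroup $G$ of $F$ embeds in some $W_r$, and so satisfies the same bound in the induced metric.*
3. *If this $G$ is finitely generated, then in its own word metric $\chi_G(\lambda,P(\lambda))\le P(\lambda)$ for some polynomial $P$ and all $\lambda\ge1$.*

### Previous proofs

The only earlier proof of the main result that I know is that of [DS]. It first proves a vertex-isoperimetric inequality for subsets of the binary cube, by induction on their diameter. It then iterates the inequality and deduces a colouring bound [DS, 3.3–3.6]. This bound is transferred to the groups by quasi-isometric embeddings. For $F$ the transfer uses diagram groups, a construction of Arzhantseva, Guba and Sapir [AGS], and Burillo's estimate of the word metric [Bu]. For wreath products it uses Parry's length formula [P].

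Two related arguments do not reach Theorem A. Moore's Ramsey argument [DS, Theorem 3.8] is short, but its quantitative bounds are far too weak. The bound of Brodskiy, Dydak and Lang for wreath products [BDL, Theorem 4.1] needs a scale at least proportional to the number of colours.

For the polynomial bound, [DS] develops a Kolmogorov–Ostrand dimension with product formulas and quotes Bleak's classification of solvable subgroups [Bl]. The embedding in Theorem B(2) is due to Bleak. Earlier polynomial bounds for wreath products, for a related dimension function, are in [D].

### What is new

- In Theorem A, one pigeonhole count (Lemma 1) replaces all the isoperimetry. We need no diagram groups, word-length formulas or quasi-isometry lemmas. The only fact we quote about $F$ is that it is finitely generated.
- Theorem B(1) comes from one explicit colouring. We also include a short proof of Bleak's embedding for subgroups of $F$, so no classification theorem is quoted.
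- An abstract embedding can distort distances, so it does not immediately transfer a control function. Lemma 5 supplies this step, which [DS] does not discuss.

Section 2 is the entire proof of Theorem A. Section 3 proves Theorem B and is independent of Section 2.

## 2. Proof of Theorem A

Write $[q]=\{1,\dots,q\}$. A *line in direction $i$* in $[q]^q$ is a set of $q$ points obtained by fixing all coordinates except the $i$th.

**Lemma 1.** *Let $X$ be a metric space coloured with $k$ colours. Suppose that $\Phi:[q]^q\to X$ maps every line to a set of diameter at most $\lambda$. Then there are $x,y\in[q]^q$ that agree in at most $k$ coordinates and whose images lie in the same $\lambda$-cluster.*

*Proof.* The preimages of the $\lambda$-clusters partition $[q]^q$. Choose a representative of each part, and let $x^*$ be the representative of the part containing $x$.

The image of a line meets at most one cluster of each colour, so $x^*$ takes at most $k$ values along the line. If the line has direction $i$, then $x_i$ takes each value in $[q]$ exactly once. Hence $x_i=(x^*)_i$ for at most $k$ of its $q$ points.

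For each $i$, the equality $x_i=(x^*)_i$ therefore holds on at most a fraction $k/q$ of $[q]^q$. Summing over $i$, the points $x$ and $x^*$ agree in at most $k$ coordinates on average, and hence for some $x$. ∎

This is the averaging argument familiar from hat-guessing games [BHKL]: player $i$ sees every coordinate except $x_i$ and is allowed $k$ guesses.

The next lemma is an elementary form of the constructions of commuting elements in [AGS] and [BDL].

**Lemma 2.** *Let $\Gamma$ be as in Theorem A. There is $c\ge1$ such that, for each $n\ge1$, the group $\Gamma$ contains $4^n$ pairwise commuting elements $f_j$ with the following properties:*

- *(i) $|f_j|\le cn$ for every $j$;*
- *(ii) every product $f_{j_1}^{\pm1}\cdots f_{j_t}^{\pm1}$ with distinct indices has length at least $t/c$.*

*Proof for $F$.* Recall that $F$ is the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and slopes in $2^{\mathbb Z}$. It is finitely generated [CFP]. Define $u,v,f\in F$ by linear interpolation through $(0,0)$, $(1,1)$ and the following points:
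$$u:\ (\tfrac14,\tfrac14),(\tfrac34,\tfrac12);\qquad v:\ (\tfrac14,\tfrac12),(\tfrac34,\tfrac34);\qquad f:\ (\tfrac14,\tfrac14),(\tfrac38,\tfrac12),(\tfrac58,\tfrac58).$$
Then $f\neq1$ is supported in $J=(\frac14,\frac34)$, and $uJ$, $vJ$ are disjoint subintervals of $J$. So the $4^n$ positive words $w$ of length $2n$ in $u,v$ give pairwise disjoint intervals $wJ$. The elements $f_w=wfw^{-1}$ are supported in these intervals, so they commute. Each is a product of $4n+1$ elements of $\{u^{\pm1},v^{\pm1},f\}$, which gives (i).

Let $\nu(g)$ be the number of breakpoints of $g$. Since $\nu(gh)\le\nu(g)+\nu(h)$, we have $\nu(g)\le c|g|$ for a large enough constant $c$. Each $f_w^{\pm1}$ fixes the ends of $wJ$ and is not the identity on $wJ$, so it has a breakpoint inside $wJ$. A product as in (ii) thus has $\nu\ge t$, which proves (ii).

*Proof for $H\wr G$.* Let $f$ be a nontrivial element of the copy of $H$ at the identity of $G$. By exponential growth, $G$ contains $4^n$ distinct elements $w$ of length $O(n)$. The conjugates $f_w=wfw^{-1}$ lie in distinct copies of $H$, so they commute, and they satisfy (i).

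For $g=(\varphi,s)\in(\bigoplus_GH)\rtimes G$, let $\nu(g)=|\operatorname{supp}\varphi|$. Again $\nu$ is subadditive, so $\nu(g)\le c|g|$. A product as in (ii) has $\nu=t$. ∎

*Proof of Theorem A.* Given $\lambda\ge2c$, put $n=\lfloor\lambda/(2c)\rfloor$ and $q=2^n$. Arrange the $q^2$ elements of Lemma 2 in a square array $(f_{i,j})_{i,j\in[q]}$, and set
$$\Phi(x)=f_{1,x_1}f_{2,x_2}\cdots f_{q,x_q}.$$
Since the factors commute,
$$\Phi(x)^{-1}\Phi(y)=\prod_{i:\,x_i\ne y_i}f_{i,x_i}^{-1}f_{i,y_i}.\tag{1}$$
By (i), the image of each line has diameter at most $2cn\le\lambda$.

Colour $\Gamma$ with at most $q/2$ colours. Lemma 1 gives $x,y$ that differ in at least $q/2$ coordinates and whose images lie in one $\lambda$-cluster. The product (1) then has at least $q$ factors, with distinct indices. By (ii), that cluster has diameter at least $q/c$. Thus
$$\chi_\Gamma(\lambda,D)>q/2\qquad\text{whenever }D<q/c.$$
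Since $q>2^{\lambda/(2c)-1}$, the lower bound follows for any $a$ with $1<a<2^{1/(2c)}$.

For the upper bound, enumerate $\Gamma$ and give each element the first colour not yet used within distance $\lambda$ of it. All clusters are single points. The number of colours is at most the size of a ball of radius $\lambda$, which is at most $b^\lambda$ for a suitable $b$. ∎

## 3. Proof of Theorem B

### 3.1. Colouring the iterated wreath products

An element of $W_r$, for $r\geq1$, is a pair $(\varphi,t)$. Here $t\in\mathbb Z$ is the *cursor*, and $\varphi(i)\in W_{r-1}$, for $i\in\mathbb Z$, are the *lamps*, almost all trivial. With the standard generators, an edge of the Cayley graph either changes $t$ by $\pm1$ or moves the lamp $\varphi(t)$ along an edge of $W_{r-1}$.

Define integer *coordinates* recursively. An element of $W_0$ is its own single coordinate. The coordinates of $(\varphi,t)$ are $t$ and the coordinates of all its lamps. Each edge changes exactly one coordinate, by $\pm1$. Put $p_r(L)=1+L+\dots+L^r$.

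**Lemma 3.** *Let $Y\subseteq W_r$ span a connected subgraph, and suppose that each coordinate takes at most $L$ values on $Y$. Then at most $p_r(L)$ coordinates are nonconstant on $Y$, and $\operatorname{diam}Y\le3Lp_r(L)$ in $W_r$.*

*Proof.* The case $r=0$ is clear. For $r\ge1$, the cursor stays in an interval $I$ of at most $L$ integers, so the lamps outside $I$ are constant on $Y$. For $i\in I$, the values of $\varphi(i)$ on $Y$ form a connected subset of $W_{r-1}$ that satisfies the same hypothesis. By induction, at most $1+Lp_{r-1}(L)=p_r(L)$ coordinates vary.

To join two points of $Y$, move the cursor to the left end of $I$, sweep across $I$ correcting each lamp, and move the cursor to its target. This takes at most $3L+L\cdot3Lp_{r-1}(L)=3Lp_r(L)$ steps. ∎

*Proof of Theorem B(1).* We use shifted grids, the classical device of Kolmogorov and Ostrand [O]. After rounding up, assume that $\lambda$ is an integer. Put
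$$w=2\lambda+1,\qquad K=p_r(w)+1,\qquad L=Kw.$$
For $s=0,\dots,K-1$, call the real numbers in $sw+\frac12+L\mathbb Z$ the *$s$-walls*. Taken together, the walls are spaced $w$ apart.

Fix $g\in W_r$. On the ball $B(g,\lambda)$, each coordinate ranges over an interval of length at most $2\lambda$, so it crosses at most one wall. By Lemma 3, at most $K-1$ coordinates vary on this ball. Hence there is an $s$ such that no coordinate crosses an $s$-wall on $B(g,\lambda)$. Colour $g$ with such an $s$.

Let $Z$ be a $\lambda$-cluster of colour $s$, and put $Y=\bigcup_{g\in Z}B(g,\lambda)$. Two of these balls overlap whenever their centres are within distance $\lambda$. So $Y$ is connected, and on $Y$ each coordinate stays between two consecutive $s$-walls. Each coordinate therefore takes at most $L$ values. Lemma 3 gives
$$\operatorname{diam}Z\le3Lp_r(L)=O\big(\lambda^{(r+1)^2}\big),$$
and we have used $K=O(\lambda^r)$ colours. ∎

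### 3.2. Embedding the solvable subgroups

Theorem B(2) is a case of the following form of Bleak's theorem [Bl]; see also Navas [N]. The proof uses the standard trick of displacing supports, as in Brin and Squier [BS]. A prime denotes the commutator subgroup.

**Lemma 4.** *Let $G$ be a group of increasing piecewise linear homeomorphisms of a compact interval, each with finitely many breakpoints and slopes in $2^{\mathbb Z}$. If $G$ is solvable of derived length at most $\ell$, then $G$ embeds in $W_{2\ell}$.*

*Proof.* We induct on $\ell$, the case $\ell=0$ being trivial.

Consider the countably many components of the complement of the common fixed set of $G$. An element that is nontrivial on a component has a breakpoint in it. So $G$ embeds in the direct sum of its restrictions to the closures of these components. The group $W_{2\ell}$ contains $\bigoplus_{\mathbb Z}W_{2\ell-1}$. It thus suffices to embed $G$ in $W_{2\ell-1}$ when $G$ acts on $[\alpha,\beta]$ with no common fixed point in $I=(\alpha,\beta)$.

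Let $N$ be the normal subgroup of elements with slope 1 at both ends. Its elements have compact support in $I$, and $G'\le N$.

Suppose that $H\le G$ has no common fixed point in $I$. Then every $H$-orbit in $I$ accumulates at both ends, since its infimum and supremum are fixed by $H$. Consequently:

> $(*)$ For $x\in H\cap N$ and compact $K\subset I$, some element of $H'$ agrees with $x$ on $K$.

Indeed, choose $z\in H$ that moves the support of $x$ to the right of $K$, and take $xzx^{-1}z^{-1}$.

If $N$ had no common fixed point in $I$, then by $(*)$ neither would $N',N'',\dots$, contradicting solvability. So $N$ fixes some $p\in I$. By normality, it fixes the orbit $Gp$ pointwise. Since $G/N$ is abelian, an element of $G$ that fixes one point of $Gp$ fixes all of them.

An element with slope 1 at $\alpha$ fixes a point of $Gp$. It therefore fixes points accumulating at $\beta$, and so lies in $N$. Thus the slope at $\alpha$ embeds $G/N$ in $2^{\mathbb Z}$. As $G$ moves $p$, we obtain $G=N\rtimes\langle t\rangle$ for some $t$ with $tp>p$.

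Put $K=[p,tp]$. The intervals $t^iK$ tile $I$, because $Gp=\{t^ip:i\in\mathbb Z\}$. Each element of $N$ preserves every tile and is trivial on almost all of them. Hence
$$xt^j\longmapsto\Big(\big((t^{-i}xt^i)|_K\big)_{i\in\mathbb Z},\ j\Big),\qquad x\in N,$$
embeds $G$ in $(N|_K)\wr\mathbb Z$. By $(*)$ with $H=G$, we have $N|_K=G'|_K$. This group has derived length at most $\ell-1$, so it embeds in $W_{2\ell-2}$. Therefore $G$ embeds in $W_{2\ell-1}$. ∎

### 3.3. Passing to the word metric of a subgroup

The next lemma makes no assumption on distortion. Its proof uses the ball-carving procedure of Awerbuch–Peleg [AP] and Linial–Saks [LS]. See [GMRS] for other applications of ball carving to dimension growth.

**Lemma 5.** *Let $G\le\Gamma$ be finitely generated groups, each with its own word metric. There is an integer $c\ge1$ such that, for all $\lambda>0$ and all integers $D\ge1$,*
$$\chi_G(\lambda,2c\lambda D)\le cD\,\chi_\Gamma(c\lambda,D).$$

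*Proof.* Choose $c$ so that $d_\Gamma\le c\,d_G$ on $G$, and so that every ball of radius $D\geq1$ in $\Gamma$ has fewer than $2^{cD}$ points. Put $M=cD$. Restrict to $G$ a colouring that attains $\chi_\Gamma(c\lambda,D)$. Each $\lambda$-cluster $Z$ of $G$ lies in a $c\lambda$-cluster of $\Gamma$, so $|Z|<2^M$. From now on, all distances are measured in $G$.

We give each point of $Z$ a second colour, working in rounds. At the start of a round, let $R$ be the set of points of $Z$ with no second colour. While $R$ is nonempty, pick $x\in R$. Since $|R|<2^M$, there is an integer $0\le j<M$ with
$$|R\cap B(x,(j+1)\lambda)|\le2\,|R\cap B(x,j\lambda)|.$$
Give the *piece* $R\cap B(x,j\lambda)$ the number of the round as its second colour. Remove $B(x,(j+1)\lambda)$ from $R$, and repeat.

The pieces of one round have diameter at most $2M\lambda$ and are more than $\lambda$ apart. Each round colours at least half of the remaining points, so $M$ rounds suffice.

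Do this for every $Z$, and colour $G$ by the pairs of first and second colours. Each $\lambda$-cluster of the new colouring lies in one $Z$, and hence in one piece. ∎

*Proof of Theorem B(3).* Embed $G$ in $\Gamma=W_r$ by Lemma 4. Apply Lemma 5 with $D=\lceil C(c\lambda)^{(r+1)^2}\rceil$, and use Theorem B(1). Both the diameter bound and the number of colours are polynomially bounded in $\lambda$. ∎

## 4. Remarks on scope

**The metric in Theorem B(2).** For an infinitely generated subgroup a metric must be chosen, and the one induced from $F$ does not work. In the notation of Lemma 2, take all words $w=u^nvw'$, where $n\ge1$ and $w'$ is a positive word of length $2n$. None is a prefix of another, so the elements $wfw^{-1}$ have disjoint supports and generate an abelian group. The proof of Theorem A applies to this group with the metric induced from $F$, and rules out a polynomial bound with polynomial control.

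**The degree of the control.** Corollaries 6.13 and 6.15 of [DS] do not specify a degree for the control. The auxiliary Theorem 6.12 there states degree $2r+1$ for $W_r$, and I do not recover that exponent. Its proof uses [DS, Lemma 6.7], which asserts that a wreath product is quasi-isometric to the product of its base, with the induced metric, and its top group. That lemma fails for $\mathbb Z\wr\mathbb Z$: the base is not finitely generated, so it is not $\lambda$-connected for any $\lambda$. The proof above does not use it.

**Uncontrolled growth.** Like the result of [DS], Theorem A gives no lower bound when the clusters may have arbitrarily large uniform diameter. That question is listed as open for $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ in [GMRS].
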